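# Noise-induced tipping under periodic forcing: an exact tipping phase at any amplitude and frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically forced Langevin equation has a preferred tipping phase if its action has one minimizing transition path per forcing period. Outside perturbative regimes, this has been observed numerically or assumed. We prove it for the normal form of a fold, under cosine forcing of every amplitude and frequency at which the stable state exists. The optimal path is unique up to shifts by the period and is a transverse heteroclinic orbit. It crosses the inflection point of the potential exactly at the peak of the forcing, which is the center of the gap between the nullclines whenever a gap is present. For the quartic double well of Chen, Gemmer, Silber and Volkening, we deduce uniqueness and passage through the gap on an open set of non-adiabatic parameters. We also obtain a closed formula for the phase under weak forcing, at every tilt and frequency. Throughout the bistable region of that model, apart from an analytic set of measure zero, the phase of the sample paths concentrates on finitely many values as the noise vanishes.

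**Key words.** noise-induced tipping, optimal path, heteroclinic orbit, Riccati equation, Fourier rearrangement

**AMS subject classifications.** 60H10, 60F10, 34C37

Noise can carry a periodically forced system from one attractor to another while both remain stable. It is natural to ask whether these transitions favor one part of the forcing cycle. Chen, Gemmer, Silber and Volkening [1] studied this question for

$$dX_t=\frac1\varepsilon\left(X_t-X_t^3+\alpha+A\cos 2\pi t\right)dt+\sigma\,dW_t. \tag{1}$$

In the bistable range the noise-free equation has periodic solutions $x_l<x_m<x_u$, and the middle one is unstable. With relaxation time comparable to the period, the computations in [1] produced one optimal path per period. The authors proposed that this path leaves $x_l$ where $x_l$ meets a nullcline, and conjectured that it then passes through the gap between the nullclines. Their theorems give the existence of minimizers on a finite time interval and their convergence as $\sigma\to0$. Uniqueness and the phase were left to numerics.

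Uniqueness is also the missing step elsewhere. Weak-noise rate formulas at finite forcing [2, 3, 4] are built around one optimal path per period, found numerically or in a limit. The rigorous exit law of Berglund and Gentz [5] takes as a hypothesis that the optimal path is unique and transverse. They expect this to hold generically for weak, slow or fast forcing, and caution that it may fail in general. Competing optimal paths do occur for other potentials under pulsed forcing [6]. We know of no earlier proof of the hypothesis for a sinusoidally forced Langevin equation that avoids a small parameter.

Our starting point is a change of variables. Put $\alpha_c=2/(3\sqrt3)$ and $x=(\varepsilon y-1)/\sqrt3$. The noise-free part of (1) becomes

$$\dot y=y^2-\frac\varepsilon3y^3-a+B\cos2\pi t,\qquad a=\frac{\sqrt3(\alpha_c-\alpha)}{\varepsilon^2},\quad B=\frac{\sqrt3A}{\varepsilon^2}. \tag{2}$$

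Setting $\varepsilon=0$ in (2) gives the forced normal form of a fold, a standard model of activated escape [4, 7]. We treat it with a more general forcing:

$$dX_t=\left(X_t^2-q(t)\right)dt+\sigma\,dW_t,\qquad q(t)=a-\sum_{n=1}^N B_n\cos2\pi nt,\quad B_1>0,\ B_n\ge0. \tag{3}$$

Any forcing frequency can be scaled into $a$ and the $B_n$.

Our main result, Theorem 5, proves uniqueness and transversality for (3) with no small parameter, and shows that the tipping phase is exactly zero. Corollary 6 gives a sharp form of the passageway conjecture for this model. For (1), Theorems 8 and 9 prove uniqueness and locate the phase near the fold and under weak forcing. Theorem 10 covers the whole bistable region, including $A$ and $\varepsilon$ of order one. There we obtain finitely many phases for almost all parameters, but we do not prove that there is only one.

Several ingredients are known. The passage from a noisy Riccati equation to a cubic Schrödinger equation goes back to the theory of band tails [8]; see [9] for a recent use with a linear ramp. Replacing a Fourier transform by its modulus, and then recovering its phase, is the method of Lenzmann and Sok [10] and of Bugiera, Lenzmann and Sok [11]. That minimizers cannot cross is a principle of Aubry–Mather theory [12]. We combine these to obtain uniqueness, and we obtain transversality from a sum-of-squares identity in Fourier space.

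Section 1 sets up the variational problem and relates it to sample paths. Section 2 contains the main results, and Section 3 discusses their scope. Two supporting proofs are in the appendices. Dots denote time derivatives, $\langle\cdot\rangle$ is the mean over one period, and $\hat\psi(k)=\int\psi(t)e^{-2\pi ikt}dt$.

## 1 Mathematical formulation

### 1.1 Deterministic problem

Let $\mathcal B$ be the set of $(\alpha,A,\varepsilon)$, with $A,\varepsilon>0$, for which the noise-free equation (1) has three periodic solutions. The following is proved in Appendix A.

**Lemma 1.** *On $\mathcal B$ there are exactly three periodic solutions. They are hyperbolic, and only the middle one is unstable. The set $\mathcal B$ is open and connected.*

For (3) we assume that $\dot x=x^2-q$ has two periodic solutions $x_l<x_m$. Averaging $\frac{d}{dt}\log(x_m-x_l)=x_l+x_m$ gives $\langle x_l\rangle=-\langle x_m\rangle<0$. Hence $x_l$ is hyperbolic and stable, $x_m$ is hyperbolic and unstable, and there is no third periodic solution. Since $q$ is even, $x_m(t)=-x_l(-t)$.

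Suppose $q=a-B\cos2\pi t$, and let $-a_0(B)$ be the lowest periodic eigenvalue of $-\partial_t^2-B\cos2\pi t$. Then $0<a_0(B)<B$. For $a>a_0(B)$, Hill's equation $\ddot\psi=q\psi$ has two independent positive Floquet solutions [13], and $-\dot\psi/\psi$ gives $x_l$ and $x_m$.

For $a_0(B)<a<B$ the nullcline $x^2=q(t)$ consists of closed loops. They are separated by gaps centered at the integer times, during which the potential has no well. This is the geometry called $R_2$ in [1].

### 1.2 Variational approach

In this subsection $b(x,t)$ is a polynomial in $x$ whose coefficients are trigonometric polynomials of period one. We suppose that $\dot x=b$ has hyperbolic periodic solutions $x_l<x_m$, stable and unstable respectively, with none between them. This persists under small changes of the coefficients. Let $\Sigma$ be the closed strip between $x_l$ and $x_m$.

For a locally absolutely continuous path $\varphi$, the Freidlin–Wentzell action is

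$$I[\varphi]=\frac12\int u^2\,dt,\qquad u=\dot\varphi-b(\varphi,t). \tag{4}$$

A *connection* is a path on $\mathbb R$ with $\varphi-x_l\to0$ as $t\to-\infty$ and $\varphi-x_m\to0$ as $t\to+\infty$. Let $S$ be the infimum of $I$ over connections. An *optimal path* is a connection with action $S$. Projecting a connection onto $\Sigma$ does not increase its action, because $u=0$ almost everywhere on the set where a path lies on $x_l$ or $x_m$.

We use three estimates, whose constants are uniform under small changes of $b$.

* **(E1)** If $\delta=|\varphi(s)-x_l(s)|+\|u\|_{L^2(s,t)}$ is small, then $|\varphi-x_l|\le C\delta$ on $[s,t]$. The same holds for $x_m$, with $\delta=|\varphi(t)-x_m(t)|+\|u\|_{L^2(s,t)}$.
* **(E2)** For each $r>0$ there is $L$ such that no path with action at most $S+1$ stays in $\Sigma$, at distance at least $r$ from both boundaries, for a time $L$.
* **(E3)** Two points one time unit apart, both within $r\le 1$ of the same periodic solution, are joined by a path that stays within $r$ of it and has action at most $Cr^2$.

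For (E1), write the equation for $w=\varphi-x_l$ as $\dot w=(b_x(x_l,t)+O(w))w+u$. This is exponentially stable while $w$ is small, so variation of constants and the Cauchy–Schwarz inequality give the bound. Near $x_m$, reverse time. For (E2), every deterministic solution starting in the region comes within $r/2$ of $x_l$ in a fixed time. By Gronwall's inequality, staying in the region for that time costs a fixed positive action. For (E3), interpolate linearly the difference from the periodic solution.

**Theorem 2.** *Let the coefficients of $b_k$ converge to those of $b$, with bounded degrees. Let $\varphi_k$ be a connection for $b_k$, lying in its strip, with $I_k[\varphi_k]-S_k\to0$. Then a subsequence of integer translates of the $\varphi_k$ converges uniformly on $\mathbb R$ to an optimal path for $b$.*

*Proof.* Cutting off the tails of an almost optimal connection by (E3) shows that $\limsup S_k\le S$. Translate $\varphi_k$ so that it meets the midline of its strip at a time in $[0,1]$.

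Fix a small $r$. Let $v_k$ be the first time at which $\varphi_k$ is within $r$ of the upper boundary. Let $s_k$ be the last earlier time at which it is within $r$ of the lower boundary. By (E2), $v_k-s_k\le L(r)$ for large $k$. By (E3), the action on $[s_k,v_k]$ is at least $S_k-2Cr^2$, so the remaining action is at most $2Cr^2+o(1)$.

By (E1), $\varphi_k$ is therefore within $C'r$ of the lower boundary before $s_k$, and within $C'r$ of the upper boundary after $v_k$. In particular $[s_k,v_k]$ meets $[0,1]$. So these tail bounds hold for $|t|\ge L(r)+1$ and all large $k$.

The sequence is bounded in $H^1_{\rm loc}$, so a subsequence converges locally uniformly. The tail bounds make the convergence uniform and the limit a connection. By weak lower semicontinuity its action is at most $S$. ∎

**Corollary 3.** *Optimal paths exist. Each optimal path $\gamma$ lies in the interior of $\Sigma$ and solves*

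$$\dot\gamma=b(\gamma,t)+\Psi,\qquad \dot\Psi=-b_x(\gamma,t)\Psi, \tag{5}$$

*where $\Psi>0$ decays exponentially as $t\to\pm\infty$. Distinct optimal paths never meet, and $\gamma(t+1)>\gamma(t)$.*

*Proof.* Existence follows from Theorem 2, and (5) is the Euler–Lagrange system. Its second equation shows that $\Psi$ has a fixed sign or vanishes identically. It also gives the decay, by the signs of the two Floquet exponents. If $\Psi\le0$, then $\gamma$ would stay below a deterministic solution that tends to $x_l$. Hence $\Psi>0$.

The projection of $\gamma$ onto $\Sigma$ is also optimal. It cannot touch the boundary, since its momentum $\Psi$ would vanish at a tangency. So $\gamma$ lies in the interior.

If two optimal paths meet, exchanging their tails gives two connections of total action $2S$. Both are optimal, hence smooth. The original paths thus share their position and velocity at one time, and coincide. In particular $\gamma(\cdot+1)$ and $\gamma$ are strictly ordered, and the limits at $\pm\infty$ fix the order. ∎

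An optimal path is thus a heteroclinic orbit of (5), joining the hyperbolic periodic orbits $(x_l,0)$ and $(x_m,0)$. It is *transverse* if their unstable and stable manifolds cross transversally along it. Equivalently, the linearization of (5) has no nonzero solution that decays exponentially at both ends.

We measure the phase at the midline $c=(x_l+x_m)/2$. For an optimal path, $\gamma-c$ is analytic and has finitely many zeros. Taking any $t_0$ before the first zero, set

$$\Theta(\gamma)=t_0+\left|\{t\ge t_0:\gamma(t)<c(t)\}\right|.$$

If $\gamma$ crosses the midline only once, this is the crossing time.

For a sample path started at $x_l(0)$, let $t_m$ be the first time it reaches $x_m$, and let $t_l$ be the last earlier time at which it is on $x_l$. Its *tipping phase* is the value modulo 1 of

$$\Theta_\sigma=t_l+\left|\{t\in[t_l,t_m]:X_t<c(t)\}\right|.$$

**Theorem 4.** *Consider (1) with parameters in $\mathcal B$, or (3). For each $\eta>0$, with probability tending to one as $\sigma\to0$, there is an optimal path $\gamma$ with*

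$$\sup_{[t_l,t_m]}|X-\gamma|<\eta,\qquad |\Theta_\sigma-\Theta(\gamma)|<\eta.$$

*Moreover, $\Theta_\sigma-t_l\to\infty$ in probability.*

The proof, in Appendix B, is a large deviation argument of the usual kind [14]. It reduces the question of a preferred phase to counting and locating optimal paths.

## 2 Non-adiabatic forcing regime

### 2.1 Exact phase for the fold

**Theorem 5.** *Suppose the noise-free equation (3) has two periodic solutions. Then:*

1. *The optimal path is unique up to integer translation.*
2. *One translate $\gamma$ is odd. Its momentum $\Psi$ is even and has a strict global maximum at $t=0$, and $\Theta(\gamma)=0$.*
3. *The optimal path is transverse.*

*Consequently, $\Theta_\sigma\to0$ modulo 1 in probability as $\sigma\to0$.*

*Proof.* **Step 1: a dual problem.** For real $\psi\in H^1(\mathbb R)$, put

$$Q[\psi]=\int\left(\dot\psi^2+q\psi^2\right)dt,\qquad m=\inf_{\psi\ne0}\frac{Q[\psi]}{\|\psi\|_4^2}.$$

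Let $\varphi$ be a bounded path with $u=\dot\varphi-\varphi^2+q\in L^2$. Integration by parts gives

$$Q[\psi]=\int u\psi^2\,dt+\int(\dot\psi+\varphi\psi)^2\,dt. \tag{6}$$

Taking $\varphi=x_l$ shows that $m\ge0$.

We claim that $2S\le m^2$. Take a nonzero $\psi\in C_c^\infty$ and $\lambda>Q[\psi]/\|\psi\|_4^4$. Solve $\dot\varphi=\varphi^2-q+\lambda\psi^2$, with $\varphi=x_l$ before the support of $\psi$. Then $\varphi\ge x_l$. If $\varphi$ stayed below $x_m$, (6) would give $Q[\psi]\ge\lambda\|\psi\|_4^4$, which is false.

So $\varphi$ reaches $x_m$. Following $x_m$ from then on gives a connection with $2I\le\lambda^2\|\psi\|_4^4$. Letting $\lambda$ decrease, and using the density of $C_c^\infty$ in $H^1$, proves the claim.

Now let $\gamma$ be any optimal path and put $\psi=\sqrt\Psi$. By (5), $\dot\psi=-\gamma\psi$, so $\psi$ lies in $H^1$ and decays exponentially. By (6), $Q[\psi]=\|\psi\|_4^4=2S$. Hence

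$$m\le \frac{Q[\psi]}{\|\psi\|_4^2}=\sqrt{2S}\le m.$$

Thus $\psi$ attains $m$. Any minimizer normalized by $Q[\psi]=\|\psi\|_4^4$ satisfies

$$-\ddot\psi+q\psi=\psi^3. \tag{7}$$

**Step 2: positivity of the Fourier transform.** Let $\rho=|\hat\psi|$, which is even, continuous and in $L^1\cap L^2$. Let $\psi^\sharp\in H^1$ be the real, even function with Fourier transform $\rho$. By Plancherel's theorem,

$$Q[\psi]=\int(4\pi^2k^2+a)\rho^2\,dk-\sum_nB_n\operatorname{Re}(\hat\psi*\hat\psi)(n),\qquad \|\psi\|_4^4=\|\hat\psi*\hat\psi\|_2^2.$$

Since $|\hat\psi*\hat\psi|\le\rho*\rho$ and $B_n\ge0$,

$$Q[\psi]\ge Q[\psi^\sharp]\ge m\|\psi^\sharp\|_4^2\ge m\|\psi\|_4^2=Q[\psi].$$

Equality holds throughout. Using continuity, $m>0$ and $B_1>0$, we obtain

$$|\hat\psi*\hat\psi|=\rho*\rho\ \text{ on }\mathbb R,\qquad(\hat\psi*\hat\psi)(1)=(\rho*\rho)(1). \tag{8}$$

Also, $\psi^\sharp$ is a normalized minimizer and so solves (7). In Fourier variables,

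$$(4\pi^2k^2+a)\rho(k)=\sum_n\frac{B_n}2\big(\rho(k+n)+\rho(k-n)\big)+(\rho*\rho*\rho)(k). \tag{9}$$

Exponential decay makes $\hat\psi$ analytic, so $\rho>0$ almost everywhere. The last term of (9) is then positive for every $k$, and therefore $\rho>0$ everywhere.

Write $\hat\psi=\rho e^{i\vartheta}$, with $\vartheta$ continuous and $\vartheta(0)=0$. The first identity in (8) is the case of equality in the triangle inequality. It forces $\vartheta(j)+\vartheta(k-j)$ to be independent of $j$. So $\vartheta$ is additive, and $\vartheta(k)=-2\pi t_0k$ for some $t_0$. The second identity in (8) gives $e^{-2\pi it_0}=1$. After an integer translation, therefore, $\hat\psi=\rho>0$.

**Step 3: uniqueness and phase.** After this translation,

$$\psi(t)=\int\rho(k)\cos(2\pi kt)\,dk.$$

So $\psi$ is even and has a strict global maximum at $0$. Thus $\gamma=-\dot\psi/\psi$ is odd, and $\gamma(0)=0$.

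We have shown that every optimal path has an integer translate passing through the origin. By Corollary 3, all these translates coincide. Since $c$ is odd, so is $\gamma-c$, and hence $\Theta(\gamma)=0$. This proves parts 1 and 2, and Theorem 4 gives the statement about $\Theta_\sigma$.

**Step 4: transversality.** Let $(\xi,\zeta)$ be an exponentially decaying solution of the linearized system

$$\dot\xi=2\gamma\xi+\zeta,\qquad\dot\zeta=-2\gamma\zeta-2\Psi\xi.$$

The system is invariant under $(\xi,\zeta)(t)\mapsto(-\xi(-t),\zeta(-t))$. It therefore suffices to treat two cases.

*Suppose $\xi$ is odd and $\zeta$ is even.* The second variation of the action,

$$K[w]=\int\left((\dot w-2\gamma w)^2-2\Psi w^2\right)dt,$$

is nonnegative on $H^1$. Since $\xi(0)=0$, the function $w=\xi\mathbf 1_{t>0}$ lies in $H^1$, and

$$K[w]=\int_0^\infty\frac{d}{dt}(\xi\zeta)\,dt=0.$$

So $w$ minimizes $K$ and solves a linear second-order equation on $\mathbb R$. It vanishes for $t<0$, hence everywhere. Thus $\xi=\zeta=0$.

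*Suppose $\xi$ is even and $\zeta$ is odd.* Put $v=\zeta/\psi$. The linearized system gives

$$\frac d{dt}\Big(\frac v\psi\Big)=-2\xi,\qquad \frac d{dt}(\Psi\xi)=\Psi\zeta.$$

The first identity shows that $v/\psi$ is bounded and that $v\in H^1\cap L^1$. Together the two give $\psi\ddot v-v\ddot\psi=-2\psi^3v$. By (7),

$$-\ddot v+qv-3\psi^2v=0. \tag{10}$$

Since $v$ is real and odd and $\rho>0$, we can write $\hat v=i\rho h$, with $h$ real, odd and continuous. Let $\Lambda$ be the measure $\rho(k_1)\rho(k_2)\rho(k_3)\rho(k_4)\,dk_1dk_2dk_3$ on the hyperplane $k_1+k_2+k_3+k_4=0$. It is invariant under permutations of the $k_i$. Write $h_i=h(k_i)$.

Multiplying (9) by $\rho h^2$ and integrating gives

$$\int(4\pi^2k^2+a)\rho^2h^2\,dk=\sum_n\frac{B_n}2\int\rho(k)\rho(k+n)\big(h(k)^2+h(k+n)^2\big)dk+\int h_1^2\,d\Lambda.$$

The left side is finite because $v\in H^1$, so each term on the right is finite. Multiplying (10) by $v$ and integrating gives

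$$\int(4\pi^2k^2+a)\rho^2h^2\,dk=\sum_nB_n\int\rho(k)\rho(k+n)h(k)h(k+n)\,dk-3\int h_1h_2\,d\Lambda.$$

Subtract, and use the symmetry of $\Lambda$:

$$0=\sum_n\frac{B_n}2\int\rho(k)\rho(k+n)\big(h(k+n)-h(k)\big)^2dk+\frac14\int(h_1+h_2+h_3+h_4)^2\,d\Lambda. \tag{11}$$

Every term must vanish. The last term makes $h$ additive, hence linear. The term $n=1$ makes $h$ periodic. So $h=0$, which gives $\zeta=0$ and then $\xi=0$. ∎

**Corollary 6.** *Let $q=a-B\cos2\pi t$ with $B>0$ and $a>a_0(B)$. The odd optimal path satisfies $\dot\gamma(0)>0$, is negative on $[-\frac12,0)$, and is positive on $(0,\frac12]$. If $B>a$, it therefore passes from below the axis of the nullcline loops to above it through the exact center of a gap.*

*Proof.* We have $\dot\gamma(0)=-\ddot\psi(0)/\psi(0)=4\pi^2\int k^2\rho\,dk\big/\int\rho\,dk>0$. Corollary 3 gives $\gamma(\frac12)>\gamma(-\frac12)=-\gamma(\frac12)$, so $\gamma(\frac12)>0$.

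Up to boundary terms, the action on $[0,\frac12]$ equals

$$\frac12\int_0^{1/2}\left(\dot\varphi^2+(\varphi^2-q)^2-2\dot q\,\varphi\right)dt,$$

and $\dot q>0$ in the interior. Replacing $\gamma$ by $|\gamma|$ on this interval would lower the action unless $\gamma\ge0$ there. At an interior zero, (5) gives $\ddot\gamma=-\dot q<0$, which is impossible at a minimum. Oddness gives the rest. ∎

### 2.2 Continuation of optimal paths

Let $b$ depend analytically on a parameter $\mu$. The time-one map of (5) is analytic near its saddles $(x_l(0),0)$ and $(x_m(0),0)$. Their local invariant manifolds are analytic curves that depend analytically on $\mu$. The unstable manifold carries an analytic coordinate in which the map is linear [15].

One branch of the unstable manifold of $(x_l,0)$ has $\Psi>0$. A multiple of the logarithm of the linearizing coordinate labels the orbits on this branch by $s\in\mathbb R$, so that $s\mapsto s+1$ is delay by one period. Let $M(\mu)$ be the set of labels of optimal paths. It is nonempty and invariant under integer shifts.

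**Lemma 7.** *Fix $\mu_0$. The set $M(\mu_0)$ is closed. Near $(M(\mu_0)\cap[-1,2])\times\{\mu_0\}$ there is an analytic function $D(s,\mu)$ with the following properties.*

*(a) A zero of $D$ labels a heteroclinic orbit, which is transverse exactly when $\partial_sD\ne0$.*

*(b) If $\mu_k\to\mu_0$, $s_k\to s_0$ and $s_k\in M(\mu_k)\cap[-1,2]$, then $s_0\in M(\mu_0)$, the paths converge uniformly, and $D(s_k,\mu_k)=0$ for large $k$.*

*(c) Along a smooth curve of zeros of $D$, the action satisfies $dI=-\big(\int\Psi\,\partial_\mu b\,dt\big)\cdot d\mu$.*

*Proof.* Let $\gamma_k$ be the paths in (b). By Theorem 2, any subsequence has a further subsequence whose integer translates converge uniformly to an optimal path. Since $\ddot\gamma=bb_x+b_t$, the second derivatives converge uniformly too. Hence so do the momenta.

There is then an integer $n$ such that, for large $k$, the translated orbits stay in small neighborhoods of the two periodic orbits for $|t|\ge n$. They lie on the local unstable manifold at time $-n$ and on the local stable manifold at time $n$. The first fact shows that their labels converge. The translations are therefore bounded and can be undone.

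Taking $\mu_k=\mu_0$ shows that $M(\mu_0)$ is closed, and that one $n$ serves all its labels in $[-1,2]$.

At $(x_m(0),0)$ the line $\Psi=0$ is the unstable direction, so the local stable manifold is a graph $x=g(\Psi,\mu)$. Put $D=x(n)-g(\Psi(n),\mu)$, evaluated on the orbit with label $s$. This gives (a) and (b).

For (c), the variation of the action is $\int\Psi(\delta\dot\gamma-b_x\delta\gamma-\delta b)\,dt$. The first two terms combine to $\frac d{dt}(\Psi\,\delta\gamma)$. This integrates to zero, because $\delta\gamma$ is bounded and $\Psi$ decays. ∎

### 2.3 Parameter study

We return to the double well (1). An affine change of $x$ multiplies the action by a constant and preserves $\Theta$, so we may work with (2) when convenient.

**Theorem 8.** *Let $\mathcal K$ be a compact subset of $\{(a,B):B>0,\ a>a_0(B)\}$. There is $\varepsilon_0>0$ such that, for $(a,B)\in\mathcal K$ and $0<\varepsilon<\varepsilon_0$, equation (1) with*

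$$\alpha=\alpha_c-\frac{\varepsilon^2a}{\sqrt3},\qquad A=\frac{\varepsilon^2B}{\sqrt3}$$

*is bistable. Its optimal path is transverse and unique up to integer translation. One translate crosses the inflection line $x=-1/\sqrt3$ upward at a time $O(\varepsilon)$, and its phase $\Theta$ tends to $0$ as $\varepsilon\to0$. If $B>a$ on $\mathcal K$, this crossing lies inside the gap between the nullclines.*

*Proof.* Equation (2) is analytic in $\mu=(a,B,\varepsilon)$ near $\varepsilon=0$, so the solutions $x_l$ and $x_m$ persist. For $\varepsilon>0$ the drift is negative for large $y$, so there is a third periodic solution above the unstable one.

At $\mu_0=(a,B,0)$, Theorem 5 gives $M(\mu_0)=s_0+\mathbb Z$ and $\partial_sD(s_0,\mu_0)\ne0$. By the implicit function theorem, $D(\cdot,\mu)$ has exactly one zero $s(\mu)$ near $s_0$. It is simple and analytic in $\mu$. Lemma 7(b) then gives $M(\mu)=s(\mu)+\mathbb Z$.

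By Corollary 6, the zero of $\gamma$ at $t=0$ is simple, so it moves by $O(\varepsilon)$. The phase converges because the paths converge uniformly and the limiting $\gamma-c$ has finitely many zeros. On $y=0$ the drift is $B\cos2\pi t-a$, which is positive near $t=0$ when $B>a$. Compactness of $\mathcal K$ completes the proof. ∎

This regime is not adiabatic, although $\varepsilon$ is small. The Floquet multipliers of $x_l$ and $x_m$ converge to those of (3), so the relaxation time stays comparable to the period.

Next we allow any $\varepsilon>0$ and any $|\alpha|<\alpha_c$. Let $r_1<r_2<r_3$ be the roots of $x-x^3+\alpha$. Put $\tau_i=\varepsilon/|1-3r_i^2|$ and $\beta=\tau_1/\tau_2$, and define

$$\chi(\nu)=\beta^{-\nu\tau_1}(1+\beta)^{-\nu\tau_3}\,\frac{\Gamma(1+\nu\tau_1)\,\Gamma(1-\nu\tau_2)}{\Gamma(1-\nu\tau_3)}. \tag{12}$$

Selection of the phase by weak forcing is the subject of the theory of logarithmic susceptibility [7], where the case $\alpha=0$ of (12) appears. The point of the next result is that the susceptibility vanishes at no tilt and no frequency.

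**Theorem 9.** *Fix $\varepsilon>0$ and $|\alpha|<\alpha_c$. For all sufficiently small $A>0$, the optimal path of (1) is transverse and unique up to integer translation. As $A\to0$,*

$$\Theta\to\theta_0:=-\frac1{2\pi}\arg\chi(2\pi i)\pmod 1.$$

*Proof.* At $A=0$ the branch with $\Psi>0$ consists of the translates $\gamma_0(t-s)$, where

$$\varepsilon\dot\gamma_0=(\gamma_0-r_1)(\gamma_0-r_2)(\gamma_0-r_3),\qquad\gamma_0(0)=\tfrac12(r_1+r_2),\qquad\Psi=2\dot\gamma_0.$$

All of them are optimal, and $\gamma_0(\cdot-s)$ has phase $s$.

Put $z=(\gamma_0-r_1)/(r_2-\gamma_0)$. Partial fractions give $\tau_2=\tau_1+\tau_3$ and

$$t=\tau_1\log z+\tau_3\log\frac{1+\beta z}{1+\beta},\qquad\frac{dt}{dz}=\frac{\tau_1(1+z)}{z(1+\beta z)}.$$

For $0<\operatorname{Re}\nu<1/\tau_2$, an integration by parts yields

$$\frac1{r_2-r_1}\int e^{\nu t}\dot\gamma_0\,dt=\int_0^\infty\frac{e^{\nu t}\,dz}{(1+z)^2}=\frac{\nu\tau_1}{(1+\beta)^{\nu\tau_3}}\int_0^\infty z^{\nu\tau_1-1}(1+\beta z)^{\nu\tau_3-1}dz=\chi(\nu).$$

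The last step is Euler's beta integral. The left side is analytic for $-1/\tau_1<\operatorname{Re}\nu<1/\tau_2$, so the identity extends to $\nu=2\pi i$. The Gamma function has no zeros or poles on the line $\operatorname{Re}w=1$. Hence $\chi(2\pi i)\ne0$.

We have $D(s,0)=0$. By Melnikov's formula [16, §4.5], $\partial_AD(s,0)$ is a nowhere vanishing multiple of

$$\int\dot\gamma_0(t-s)\sin2\pi t\,dt=(r_2-r_1)\,|\chi(2\pi i)|\sin2\pi(s-\theta_0).$$

So for small $A$, the analytic function $D/A$ has exactly two zeros per period. They are simple and tend to $\theta_0$ and $\theta_0+\frac12$. By Lemma 7(c), their actions are respectively

$$S|_{A=0}\mp\frac{2A}\varepsilon(r_2-r_1)\,|\chi(2\pi i)|+O(A^2).$$

By Lemma 7(b), every optimal path is one of these orbits up to translation, so it is the first. ∎

Our last result makes no smallness assumption.

**Theorem 10.** *There is a relatively closed, nowhere dense set $\mathcal E\subset\mathcal B$ of Lebesgue measure zero, locally the common zero set of analytic functions, with the following property. For $(\alpha,A,\varepsilon)\in\mathcal B\setminus\mathcal E$, equation (1) has only finitely many optimal paths up to integer translation. Consequently, the tipping phase concentrates on a finite set as $\sigma\to0$.*

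*Proof.* Let $\mathcal E=\{\mu\in\mathcal B:M(\mu)=\mathbb R\}$.

Suppose $M(\mu)$ is infinite modulo 1. Then it has an accumulation point $s_0$, and zeros of $D(\cdot,\mu)$ accumulate there. By analyticity, $D(\cdot,\mu)$ vanishes near $s_0$. By Lemma 7(c), the corresponding orbits all have action $S$, so $s_0$ is interior to $M(\mu)$. The set of accumulation points is thus open, closed and nonempty, and so $\mu\in\mathcal E$. This proves finiteness outside $\mathcal E$.

By Lemma 7(b), $\mathcal E$ is relatively closed. If $\mu_0\in\mathcal E$, then $D$ is defined on $[0,1]\times V$ for some ball $V$ around $\mu_0$. We claim that, after shrinking $V$,

$$\mathcal E\cap V=\{\mu\in V:D(s,\mu)=0\text{ for all }s\in[0,1]\}. \tag{13}$$

The inclusion $\subset$ follows from Lemma 7(b). Conversely, if $D(\cdot,\mu)\equiv0$, then all orbits on the branch are heteroclinic and have the same action. One of them is optimal, so all are.

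By (13) and the identity theorem, the interior of $\mathcal E$ is relatively closed in $\mathcal B$. The set $\mathcal B$ is connected by Lemma 1, and $\mathcal E\ne\mathcal B$ by Theorem 8. So the interior of $\mathcal E$ is empty.

Near each of its points, $\mathcal E$ therefore lies in the zero set of a nonzero analytic function. Hence it has measure zero. The last assertion follows from Theorem 4. ∎

## 3 Discussion

For the fold, the existence and value of a preferred tipping phase are settled at all amplitudes and frequencies. The optimal noise peaks exactly when the forcing does, and at that instant the path is at the center of the gap, if there is one. There is no lag, however slowly the system relaxes. Reflection symmetry alone would not give this, since it allows a path centered at $t=\frac12$ or a mirror pair of asymmetric paths. Positivity of the Fourier transform excludes both.

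The results also apply to the global Onsager–Machlup minimizers of [1]. By [1, Theorem 3], on a fixed time interval these converge along subsequences to Freidlin–Wentzell minimizers as $\sigma\to0$. As the interval grows, the minimal action from $x_l$ to $x_u$ tends to $S$, because leaving $x_m$ costs arbitrarily little by (E3). Theorem 2 then shows that the portions of these minimizers between $x_l$ and $x_m$ approach optimal paths.

We located the phase at the middle of the passage, whereas [1] used the departure time $t_l$. By Theorem 4, departure precedes the passage by an unbounded number of periods as $\sigma\to0$. This does not conflict with the simulations in [1], which were made at moderate noise.

### 3.1 Future directions

**Uniqueness for the double well.** Theorem 10 does not show that the finite set of phases is a single point. Nor does it decide whether a given parameter value, such as one simulated in [1], lies in $\mathcal E$. We expect uniqueness throughout $\mathcal B$. The cubic term in (2) destroys the identity (6), so another argument is needed.

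**Other waveforms.** The signs of the $B_n$ enter both Step 2 and (11). It would be useful to know which other forcings of the fold have a unique optimal path.

**Finite noise.** Our probabilistic statements concern the limit $\sigma\to0$ at fixed parameters. They do not say how small $\sigma$ must be before the phase is sharply defined.

## Appendix A: Connectedness of the bistable region

*Proof of Lemma 1.* The first assertions are classical. For distinct periodic solutions, averaging $\frac d{dt}\log|x_i-x_j|$ gives $\langle x_i^2+x_ix_j+x_j^2\rangle=1$. For three solutions, these relations combine to give

$$\langle1-3x_i^2\rangle=-\langle(x_j-x_i)(x_k-x_i)\rangle.$$

So in any triple the outer solutions are hyperbolic and stable, and the middle one is hyperbolic and unstable. This excludes a fourth solution and shows that $\mathcal B$ is open.

*Varying $\alpha$.* The map $x(t)\mapsto-x(t+\frac12)$ changes the sign of $\alpha$. Let $(\alpha,A,\varepsilon)\in\mathcal B$ with $\alpha>0$, and let $x^\pm$ be the unstable solutions for $\pm\alpha$. The difference $w=x^--x^+$ satisfies

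$$\varepsilon\dot w=(1-P)w-2\alpha,\qquad P=(x^+)^2+x^+x^-+(x^-)^2.$$

Since $\langle(x^\pm)^2\rangle<\frac13$, we have $\langle P\rangle<1$. Solving for the periodic $w$ from $t=+\infty$ then gives $w>0$.

For $|\alpha'|<\alpha$ and large $R$, the ordered functions $-R<x^+<x^-<R$ are alternately strict subsolutions and supersolutions. The period map thus has three fixed points, and $(\alpha',A,\varepsilon)\in\mathcal B$.

*Varying $A$ at $\alpha=0$.* Call $x$ antiperiodic if $x(t+\frac12)=-x(t)$. The half-period map has positive derivative, so there is exactly one antiperiodic solution $x$, and it is smooth in $A$. Bistability holds exactly when this solution is hyperbolic and unstable, that is, when $\langle x^2\rangle<\frac13$.

Let $\eta$ be the antiperiodic solution of $-\varepsilon\dot\eta-(1-3x^2)\eta=x$. Pairing $\eta$ with the equations for $\partial_Ax$ and $\dot x$ gives

$$\tfrac12\partial_A\langle x^2\rangle=\langle\eta\cos2\pi t\rangle,\qquad0=\langle x\dot x\rangle=-2\pi A\langle\eta\sin2\pi t\rangle.$$

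Suppose an antiperiodic function solves a scalar first-order linear equation whose forcing has a strict sign on an open half-period. After multiplication by an integrating factor, it is strictly monotone there. It therefore has exactly one zero per half-period, and a strict sign between zeros.

Apply this first to $\varepsilon\dot x-(1-x^2)x=A\cos2\pi t$, and then to $\eta$. We find that $\eta$ has the sign of $\sin2\pi(t-t_1)$ for some $t_1$. Hence $\langle\eta\sin2\pi(t-t_1)\rangle>0$, and so $\langle\eta\cos2\pi t\rangle\ne0$ for $A>0$.

Thus $\langle x^2\rangle$ is strictly monotone in $A$. It vanishes at $A=0$, so it is increasing.

Any point of $\mathcal B$ can now be moved within $\mathcal B$ to $\alpha=0$, and then to arbitrarily small $A$. For small enough $A$, any two given values of $\varepsilon$ are joined by a segment in $\mathcal B$. ∎

## Appendix B: Concentration of sample paths

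We use Schilder's theorem [14, Ch. 3, §2]. Let $W$ be a Brownian motion of any finite dimension on a fixed interval, and let $J(h)=\frac12\int|\dot h|^2dt$ for $h(0)=0$. For $\delta,\kappa,J_0>0$ and small $\sigma$,

$$\mathbb P(\|\sigma W-h\|_\infty<\delta)\ge e^{-(J(h)+\kappa)/\sigma^2}\quad\text{uniformly over }J(h)\le J_0, \tag{14}$$

$$\mathbb P\big(\operatorname{dist}_\infty(\sigma W,\{J\le J_0\})\ge\delta\big)\le e^{-(J_0-\kappa)/\sigma^2}. \tag{15}$$

On bounded regions, Gronwall's inequality turns closeness of $\sigma W$ to $h$ into closeness of $X$ to the solution of $\dot\varphi=b+\dot h$. We call an event *likely* if its probability tends to one as $\sigma\to0$.

*Proof of Theorem 4.* **Step 1.** *For each $\kappa>0$, it is likely that $t_m\le e^{(S+\kappa)/\sigma^2}$.*

In both models $b\ge x^2/2$ for very negative $x$. So there is $R$ such that, on the event $\sup_{[0,1]}|\sigma W|\le1$, a process started anywhere below $x_m$ has either reached $x_m$ or satisfies $X_1\ge-R$.

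From any point of $[-R,x_m(0)]$, a path of action at most $S+\kappa/4$ crosses $x_m$ by a fixed margin within a fixed time. If the point is near $x_m$, use (E3). Otherwise follow the flow toward $x_l$, join an optimal path by (E3), and cross by (E3).

By (14), each successive time interval of a fixed length contains an escape with conditional probability at least $\frac12e^{-(S+\kappa/2)/\sigma^2}$. The Markov property gives the claim.

**Step 2.** *For each $\kappa>0$, it is likely that $t_m-t_l\le e^{\kappa/\sigma^2}$.*

From any point of $\Sigma$, a path of action at most $\kappa/4$ leaves $\Sigma$ by a fixed margin within a fixed time. It either crosses $x_m$ at once, or follows the flow toward $x_l$ and crosses there.

By (14) and the Markov property, staying in $\Sigma$ for a time $e^{\kappa/\sigma^2}-1$ after a given integer time has probability at most $\exp(-c_0e^{\kappa/(2\sigma^2)})$, for some $c_0>0$. Sum over the integers up to $e^{(S+1)/\sigma^2}$ and use Step 1.

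**Step 3.** *For all $L,\kappa,\delta>0$, the following is likely. On any one or two non-overlapping subintervals of $[t_l,t_m]$ of length at most $L$, the process is within $\delta$ of paths whose total action is at most $S+\kappa$.*

Such intervals are covered by at most $p=2\lceil L\rceil+4$ blocks $[n,n+1]$. Apply Step 1 with $\kappa/4$ and Step 2 with $\kappa/(4p)$. It is then likely that the covering belongs to a deterministic family of $O(e^{(S+\kappa/2)/\sigma^2})$ sets of blocks.

The noise increments on distinct blocks are independent Brownian motions. Fix $\delta'>0$. By (15), the increments on a given set of blocks are within $\delta'$ of functions $h$ with total $J\le S+\kappa$, except with probability $e^{-(S+3\kappa/4)/\sigma^2}$. A union bound makes this likely for all sets in the family at once.

On each interval, solve $\dot\varphi=b+\dot h$ from the initial value of $X$. For $\delta'$ small enough, Gronwall's inequality gives $|\varphi-X|\le\delta$.

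**Step 4.** Fix a small $\eta$, and take $r$ much smaller. Work on the event of Step 3, with $\kappa=r^2$, $\delta=r/2$, and $L$ given by (E2) for the distance $r/2$. On this event, $X$ cannot stay at distance at least $r$ from both boundaries for a time $L$ within $[t_l,t_m]$.

Let $v$ be the first time after $t_l$ at which $X$ is within $r$ of $x_m$. Let $s$ be the last earlier time at which it is within $r$ of $x_l$. Then $v-s<L$.

By (E3), the approximating path on $[s,v]$ extends to a connection in $\Sigma$ with action at most $S+O(r^2)$. By Theorem 2, for small $r$ this connection is within $\eta/4$ of an optimal path $\gamma$. Hence $|X-\gamma|<\eta$ on $[s,v]$. Moreover, $\gamma$ is within $\eta/4+O(r)$ of $x_l$ before $s$, and of $x_m$ after $v$.

Suppose $X$ reached distance $\eta/2$ from $x_l$ during $[t_l,s]$. There would be a subinterval on which its distance from $x_l$ goes from $r$ to $\eta/2$ while staying between these values. Its length is less than $L$.

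Apply Step 3 to this subinterval together with $[s,v]$. The path on $[s,v]$ has action at least $S-O(r^2)$, by (E3). The other path therefore has action $O(r^2)$, and by (E1) it stays within $O(r)$ of $x_l$. This is a contradiction for small $r$.

The same argument, with the backward form of (E1), shows that $X$ stays within $\eta/2$ of $x_m$ on $[v,t_m]$. Thus $|X-\gamma|<\eta$ on all of $[t_l,t_m]$.

**Step 5.** Translate time by an integer so that $\Theta(\gamma)\in[0,1]$. By Theorem 2, the optimal paths so normalized form a compact set in the uniform topology. On any interval $[-T,T]$ they stay a positive distance from both boundaries, by Corollary 3. For large $T$ they are uniformly near $x_l$ before $-T$ and near $x_m$ after $T$.

Since $X_{t_l}=x_l(t_l)$ and $X_{t_m}=x_m(t_m)$, taking $\eta$ small forces $t_l<-T$ and $t_m>T$. Consequently

$$|\Theta_\sigma-\Theta(\gamma)|\le\left|\{t:|\gamma(t)-c(t)|\le\eta\}\right|.$$

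The right side tends to zero with $\eta$, because $\gamma-c$ has finitely many zeros. By compactness this is uniform over the normalized optimal paths. Since $\eta$ and $T$ are arbitrary, both remaining assertions follow. ∎
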